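\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cU}{\mathbb{M}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Th}{\operatorname{Th}}

\title[Externally definable fsg groups: a short proof]{A short proof of Chernikov's theorem on externally definable fsg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chernikov's theorem that the fsg groups definable in the Shelah expansion of an NIP structure $M$ are, up to definable isomorphism, interpretable in $M$. It uses only honest definitions and compactness, and needs no measures, hyperimaginaries or group chunk theorem. The group it produces is definable in $M$ without imaginaries, which answers a question of Chernikov. The same proof applies to type-definable groups.
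\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the theory of stable groups rests on generic types \cite{Poizat}. Groups in NIP structures \cite{Simon} need not have generic types, and one way forward is to single out those that do. In their proof of Pillay's conjecture, Hrushovski, Peterzil and Pillay \cite{HPP} introduced the groups with \emph{finitely satisfiable generics} (\emph{fsg}). Stable groups are fsg, and so are definably compact groups in $o$-minimal expansions of real closed fields. Under NIP an fsg group carries an invariant generically stable measure, which has been a main tool in the study of these groups \cite{HPP, HP, HPS}.

The \emph{externally definable} subsets of a structure $M$ are the traces on $M$ of sets definable in its elementary extensions. Naming all of them gives the \emph{Shelah expansion} $M^{\Sh}$. For NIP $M$, Shelah \cite{Shelah} proved that $M^{\Sh}$ has quantifier elimination, and Chernikov and Simon \cite{CS1} derived this from their theorem on \emph{honest definitions}. Chernikov, Pillay and Simon \cite{CPS} showed that an fsg group definable in $M$ stays fsg in $M^{\Sh}$. Recently Chernikov \cite{Ch} proved that, up to definable isomorphism, no new fsg groups are definable in $M^{\Sh}$. We give a short proof of his theorem in the following stronger form.

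\begin{theorem*}[Theorem \ref{thm: main}]
Let $T$ be NIP and $M \models T$. For a group $G$ definable in $M^{\Sh}$, the following are equivalent:
\begin{enumerate}
\item $G$ is fsg in $\Th(M^{\Sh})$;
\item $G$ is isomorphic, definably in $M^{\Sh}$, to a group which is definable in $M$ and fsg in $T$;
\item the same as \textup{(2)}, with $M^{\eq}$ in place of $M$.
\end{enumerate}
This remains true with ``type-definable over $M$'' in place of ``definable'' throughout, and with $M^{\Sh}$ replaced by any of its reducts expanding $M$.
\end{theorem*}

The equivalence of (1) and (3) for definable groups is \cite[Theorem 5.14]{Ch}, and its version for reducts is \cite[Remark 5.18]{Ch}. Clause (2) answers \cite[Question 5.17]{Ch}, which asks whether imaginaries are needed. For type-definable $G$, \cite[Remark 5.21]{Ch} gives a hyperdefinable group over a larger model, whereas we get a type-definable group over the same model.

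The proof in \cite{Ch}, the only earlier one that we know of, starts from the invariant generically stable measure on $G$ and shows that it is determined by its reduct to $T$. Over a model built by iterating honest definitions, the sets of measure one then carry a group chunk. A group chunk theorem for type-definable partial types in hyperimaginary sorts, developed for this purpose in \cite[Section 4]{Ch}, yields a hyperdefinable group. Finally the hyperimaginaries are eliminated.

We use fsg only through the following restatement of its definition. In a monster model there is a small subgroup $A \leq G$ such that
\begin{center}
\emph{finitely many translates of definable supersets of $A$ always intersect.}
\end{center}
For definable $G$ the argument is then as follows. An honest definition gives a restriction $*$ of the multiplication which is definable in $T$ and defined on $A \times A$. Suppose that $a_1, \ldots, a_6$ can each be $*$-multiplied by all elements of $A$. Intersecting six translates, we find a point $x$ at which both
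\[
a_1 * (a_2 * (a_3 * (a_4 * x))) \quad \text{and} \quad a_5 * (a_6 * x)
\]
are defined. Since $*$ never gives a wrong value, \emph{any one} such $x$ decides whether $a_1a_2a_3a_4 = a_5a_6$. So an existential quantifier does the work of equality almost everywhere, and this is why neither measures nor hyperimaginaries appear. By compactness, the equation is definable in $T$ on some $T$-definable set $U \supseteq A$. Finitely many translates of $U$ cover $G$, and making them disjoint gives a copy of $G$ definable in $T$.

Several ingredients are borrowed. The idea of applying honest definitions to the graph of multiplication is Chernikov's \cite{Ch}. Representing group elements by pairs and comparing them through their action on a further point goes back to Weil \cite{Weil}, and underlies the model-theoretic group chunk theorems (see \cite{Poizat, HR, OG}). The use of finitely many translates of a large set as charts is familiar from \cite{Weil, Pillay}.

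The paper is organized as follows. Section \ref{sec: prelim} states the one result that we quote (Fact \ref{fac: honest}) and reformulates fsg. Section \ref{sec: main} proves the theorem. Section \ref{sec: further}, which is not needed for it, recovers further results of \cite{Ch} on fsg groups, including Eleftheriou's conjecture on real closed valued fields.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation}
Throughout, $T$ is a complete NIP $L$-theory and $M \models T$. We fix a reduct $M'$ of $M^{\Sh}$ to a language $L' \supseteq L$, the main case being $M' = M^{\Sh}$. Let $T' := \Th(M')$, and let $\cU \succ M'$ be a monster model of $T'$. Its $L$-reduct serves as a monster model of $T$.

\emph{Definable} means definable by an $L'(\cU)$-formula, and \emph{$L$-definable} means definable by an $L(\cU)$-formula. Tuples are finite. A \emph{type-definable} set is an intersection of a small family of definable sets, and its \emph{relatively definable} subsets are its intersections with definable sets. By compactness, a map with type-definable graph is the restriction of a map definable over the same parameters. This applies in particular to the operations of a type-definable group.

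\subsection{Honest definitions}
Part (1) below is due to Shelah \cite{Shelah}; see also \cite[Corollary 1.10]{CS1}. Part (2) is \cite[Corollary 1.3]{CS1}, in the finitary form recalled in \cite{CS2}.

\begin{fact}\label{fac: honest}
\begin{enumerate}
\item Every set definable in $M^{\Sh}$ is externally definable in $M$.
\item For every externally definable $X \subseteq M^n$ there is $\theta(x,z) \in L$ such that for each finite $B \subseteq X$ there is a tuple $d$ in $M$ with $B \subseteq \theta(M,d) \subseteq X$.
\end{enumerate}
\end{fact}

We use it through the following standard consequence.

\begin{lemma}\label{lem: interpolate}
If $X$ is definable and $A \subseteq X$ is small, then there is an $L$-definable set $U$ with $A \subseteq U \subseteq X$. This also holds in the sorts of $T^{\eq}$.
\end{lemma}

\begin{proof}
Write $X = \varphi(\cU, b)$ with $\varphi(x,y) \in L'$, and let $\theta(x,y,z) \in L$ be given by Fact \ref{fac: honest} for the set defined by $\varphi(x,y)$ in $M'$. For each fixed size of $B$, the conclusion of Fact \ref{fac: honest}(2) is an $L'$-sentence, so it holds in $\cU$. By saturation there is $d$ such that $\theta(x,y,d)$ implies $\varphi(x,y)$ and $\theta(a,b,d)$ holds for all $a \in A$. Take $U := \theta(\cU,b,d)$.

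In a sort of $T^{\eq}$, apply this to the preimage of $X$ under the quotient map and a set of representatives for $A$, and take the image.
\end{proof}

\subsection{Fsg groups and test subgroups}
The next two definitions and Lemma \ref{lem: test} apply in the monster model of any theory.

\begin{definition}[\cite{HPP, HP}]
A type-definable group $G$ is \emph{fsg} if there are a small model $M_0$ over which $G$ is type-definable and a global type $p$ concentrating on $G$ such that $gp$ is finitely satisfiable in $G(M_0)$ for all $g \in G$.
\end{definition}

\begin{definition}
A small subgroup $A$ of a type-definable group $G$ is a \emph{test subgroup} if
\[
g_1X_1 \cap \dots \cap g_kX_k \neq \emptyset
\]
for all $k \geq 1$, all $g_i \in G$ and all relatively definable $X_i \subseteq G$ containing $A$.
\end{definition}

Part (2) of the next lemma is a variant of \cite[Proposition 4.2]{HPP}.

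\begin{lemma}\label{lem: test}
Let $G$ be a type-definable group.
\begin{enumerate}
\item $G$ is fsg if and only if it has a test subgroup. In particular, fsg is preserved by type-definable isomorphisms.
\item If $A$ is a test subgroup and $X \subseteq G$ is relatively definable and contains $A$, then $G = c_1X \cup \dots \cup c_kX$ for some $c_1, \ldots, c_k \in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A \leq G$ be small. A global type on $G$ is finitely satisfiable in $A$ exactly when it concentrates on every relatively definable $X$ with $A \subseteq X \subseteq G$. So all left translates of $p$ are finitely satisfiable in $A$ exactly when $p$ concentrates on all left translates of all such $X$. By compactness, such a $p$ exists if and only if $A$ is a test subgroup. It remains to note that each $G(M_0)$ is a small subgroup, and each small subgroup lies in some $G(M_0)$.

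(2) Let $g \in G$. The sets $gX^{-1}$ and $G \setminus gX^{-1}$ are disjoint, and $X^{-1} \supseteq A$. As $A$ is a test subgroup, $G \setminus gX^{-1}$ cannot contain $A$. So some $c \in A$ lies in $gX^{-1}$, that is, $g \in cX$. Thus $G = \bigcup_{c \in A} cX$, and by compactness finitely many $c$ suffice.
\end{proof}

For definable groups, the passage from $T$ to $\Th(M^{\Sh})$ in the following lemma is \cite[Theorem 3.19]{CPS}.

\begin{lemma}\label{lem: transfer}
A group $H$ type-definable in $T^{\eq}$ has the same test subgroups in $T$ as in $T'$. Hence $H$ is fsg in $T$ if and only if it is fsg in $T'$.
\end{lemma}

\begin{proof}
Let $A \leq H$ be small. By Lemma \ref{lem: interpolate}, every relatively definable subset of $H$ containing $A$ has a relatively $L$-definable subset containing $A$.
\end{proof}

\section{Externally definable fsg groups}\label{sec: main}

We fix a small model $N \prec \cU$ of $T'$ as a base of parameters. The theorem in the introduction is the case $N = M'$.

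\subsection{Defining the multiplication on a large set}\label{sec: mult}
Let $G \subseteq \cU^n$ be a group which is type-definable over $N$ and fsg in $T'$, and let $A$ be a test subgroup. Extend the multiplication to an $L'(N)$-definable binary operation on $\cU^n$, still written $xy$, with $1x = x$ for all $x$. The statements
\begin{gather}
a_1x = a_1y \implies x = y, \label{eq: cancel}\\
a_1(a_2(a_3(a_4x))) = a_5(a_6x) \iff (a_1a_2)(a_3a_4) = a_5a_6 \label{eq: assoc}
\end{gather}
hold for all $a_1, \ldots, a_6, x, y$ in $G$. By compactness they hold for all $a_1, \ldots, a_6, x, y$ in some definable set $G_0 \supseteq G$. If $G$ is definable, we take $G_0 := G$.

\begin{proposition}\label{prop: key}
There is an $L$-definable set $U$ with $A \subseteq U \subseteq G_0$ such that
\[
R := \{ (a_1, \ldots, a_6) \in U^6 : (a_1a_2)(a_3a_4) = a_5a_6 \}
\]
is $L$-definable.
\end{proposition}

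\begin{proof}
By Lemma \ref{lem: interpolate} there is an $L$-definable set $D$ with
\[
\{(a,b,ab) : a,b \in A\} \subseteq D \subseteq \{(a,b,ab) : a,b \in G_0\}.
\]
It is the graph of an $L$-definable partial operation $*$ which is defined on $A \times A$. Whenever $a * b$ is defined, we have $a,b \in G_0$ and $a * b = ab$. Say that $x$ is \emph{good} for $\bar a = (a_1, \ldots, a_6)$ if both of
\begin{equation}\label{eq: words}
a_1 * (a_2 * (a_3 * (a_4 * x))), \qquad a_5 * (a_6 * x)
\end{equation}
are defined.

The set
\[
W := \{ a \in G : a * b \text{ is defined for all } b \in A \}
\]
is type-definable and contains $A$. Let $\bar a \in W^6$. Each of the relatively definable sets $X_i := \{x \in G : a_i * x \text{ is defined}\}$ contains $A$. As $A$ is a test subgroup, there is
\[
x \in X_4 \cap a_4^{-1}X_3 \cap (a_3a_4)^{-1}X_2 \cap (a_2a_3a_4)^{-1}X_1 \cap X_6 \cap a_6^{-1}X_5,
\]
and this $x$ is good for $\bar a$.

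Having a good point is a definable property of $\bar a$. By compactness, it holds on $V^6$ for some definable $V$ with $W \subseteq V \subseteq G_0$. By Lemma \ref{lem: interpolate}, choose an $L$-definable $U$ with $A \subseteq U \subseteq V$. Every $\bar a \in U^6$ has a good point, and all good points lie in $G_0$. So by \eqref{eq: assoc}, a tuple $\bar a \in U^6$ belongs to $R$ if and only if there is $x$ for which the two expressions in \eqref{eq: words} are defined and equal. This condition is $L$-definable.
\end{proof}

\subsection{Defining the underlying set}
The next proposition is a version of \cite[Theorem 3.10]{Ch}, which is proved there using stabilizers of measures. For the main theorem we need it only in the type-definable case.

\begin{proposition}\label{prop: set}
Let $H$ be a group which is (type-)definable over $N$ and fsg in $T'$. Assume that its multiplication is the restriction of an $L$-definable partial function. Then the set $H$ is (type-)definable over $N$ in $T$.
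\end{proposition}

\begin{proof}
Given an $L'(N)$-definable set $X \supseteq H$, it suffices to find an $L(N)$-definable set between $H$ and $X$. Write $\cdot$ for the partial function. By compactness there is a definable $V \supseteq H$ such that $\cdot$ is defined on $V^2$ and $V \cdot V \subseteq X$. Take a test subgroup $B \leq H$ and, by Lemma \ref{lem: interpolate}, an $L$-definable set $Z$ with $B \subseteq Z \subseteq V$. By Lemma \ref{lem: test}(2),
\[
H = B \cdot (Z \cap H) \subseteq Z \cdot Z \subseteq X.
\]
Write $Z \cdot Z = \psi(\cU,d)$ with $\psi \in L$. By compactness there is an $L'(N)$-definable set $X_1$ with $H \subseteq X_1 \subseteq \psi(\cU,d) \subseteq X$. As $N \prec \cU$, the last two inclusions also hold with some tuple from $N$ in place of $d$.
\end{proof}

\subsection{The main theorem}
In the following statement, the prefix ``type-'' is to be read either everywhere or nowhere.

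\begin{theorem}\label{thm: main}
Let $G$ be a group (type-)definable over $N$ in $T'$. The following are equivalent:
\begin{enumerate}
\item $G$ is fsg in $T'$;
\item there is an isomorphism, (type-)definable over $N$ in $T'$, between $G$ and a group which is (type-)definable over $N$ in $T$ and fsg in $T$;
\item the same as \textup{(2)}, with the second group allowed to lie in a sort of $T^{\eq}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially (2) implies (3), and (3) implies (1) by Lemmas \ref{lem: transfer} and \ref{lem: test}(1). Assume (1), and let $A$, $G_0$, $U$ and $R$ be as in Section \ref{sec: mult}.

By Lemma \ref{lem: test}(2) applied to $U \cap G$, there are $c_1, \ldots, c_k \in A$ with $G \subseteq c_1U \cup \dots \cup c_kU$. By compactness, this union contains an $L'(N)$-definable set $G_1 \supseteq G$. Let $\pi(a,b) := ab$, and put
\[
Y := \bigcup_{i=1}^{k} \{ (c_i,u) : u \in U, \ c_iu \notin c_jU \text{ for all } j < i \} \subseteq U^2, \qquad \Gamma := R \cap Y^3.
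\]
For $u,v \in U$ we have $c_iu = c_jv$ if and only if $(1,1,c_i,u,c_j,v) \in R$. Hence $Y$ and $\Gamma$ are $L$-definable. By construction and \eqref{eq: cancel}:
\begin{itemize}
\item[(a)] $\pi$ is injective on $Y$;
\item[(b)] $\pi(Y) \supseteq G_1$, and $\pi(Y) = G$ if $G$ is definable;
\item[(c)] $\Gamma = \{ (r,s,t) \in Y^3 : \pi(r)\pi(s) = \pi(t) \}$.
\end{itemize}
Conditions (a)--(c) are expressed by an $L'(N)$-formula in the parameters of the $L$-formulas defining $Y$ and $\Gamma$. As $N \prec \cU$, we can replace $Y$ and $\Gamma$ by $L(N)$-definable sets which still satisfy (a)--(c).

Let $H := Y \cap \pi^{-1}(G)$. By (a)--(c), $\Gamma$ is the graph of a partial function which restricts to a group operation on $H$, and $\pi \colon H \to G$ is an isomorphism. In particular $H$ is fsg in $T'$. If $G$ is definable, then $H = Y$ is $L(N)$-definable. If $G$ is type-definable, then $H$ is type-definable over $N$ in $T$ by Proposition \ref{prop: set}. In both cases $H$ is fsg in $T$ by Lemma \ref{lem: transfer}.
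\end{proof}

\section{Further consequences}\label{sec: further}

The following was conjectured by Eleftheriou and proved in \cite[Corollaries 3.13 and 5.19]{Ch}.

\begin{corollary}
Let $K$ be a real closed field and $\mathcal{O}$ a convex valuation ring of $K$. Every fsg group $G$ definable in $(K,\mathcal{O})$ is definably isomorphic to a semialgebraic group. If $G$ is a subgroup of a semialgebraic group, then $G$ itself is semialgebraic.
\end{corollary}

\begin{proof}
The field $K$ is NIP, and its convex subsets are externally definable. Apply Theorem \ref{thm: main} and Proposition \ref{prop: set} with $M = K$ and $N = M' = (K,\mathcal{O})$.
\end{proof}

We also recover \cite[Theorem 3.14]{Ch}. The first half of the proof follows the change of model argument in \cite[Remark 4.4]{HPP} and \cite[Section 2.5]{Ch}.

\begin{proposition}
Let $G$ be a group which is type-definable over $M_0 \prec M$ and fsg, both in $T$. If $M$ is $|M_0|^+$-saturated and $G(M)$ is definable in $M^{\Sh}$, then $G$ is definable in $T$.
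\end{proposition}

\begin{proof}
We first work in $T$ and show that $G(M)$ is a test subgroup. Extend the multiplication to a total $L(M_0)$-definable operation. Fix formulas $\varphi_i(x,y_i) \in L$ for $i \leq k$ and an $L(M_0)$-definable set $V \supseteq G$. Consider the following property of a finite tuple $\bar e$ from $G$: for all $g_i \in G$ and all $b_i$ such that each $\varphi_i(\cU,b_i)$ contains every entry of $\bar e$, some $x \in V$ satisfies $\bigwedge_i \varphi_i(g_ix,b_i)$. By compactness, any test subgroup contains such a tuple. The property depends only on the type of $\bar e$ over $M_0$, so $G(M)$ contains one as well. As the $\varphi_i$ and $V$ were arbitrary, compactness shows that $G(M)$ is a test subgroup.

Now take $M' = M^{\Sh}$, and let $X$ be the $L'(M)$-definable set with $X(M) = G(M)$. By elementarity, $X \subseteq G$ and $X \cdot X \subseteq X$. By Lemmas \ref{lem: transfer} and \ref{lem: test}(2), $G = G(M) \cdot X = X$. By compactness, a finite part of the partial type defining $G$ already defines it.
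\end{proof}

\begin{remark}
NIP was used only through Lemma \ref{lem: interpolate}, so Theorem \ref{thm: main} holds for any complete theories $T \subseteq T'$ satisfying that lemma. The lemma says nothing about the new imaginary sorts of $T'$. Indeed, the theorem fails for groups that are merely interpretable in $M^{\Sh}$, by an example of Walsberg (see \cite{Walsberg} and \cite[Remark 5.22]{Ch}).
\end{remark}

\end{document}
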